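\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{The closure of Hitchin actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface of genus $g\geq2$. Every Hitchin representation of $\pi_1(S)$ induces an Anosov action on the circle, whose multipliers are given by the first simple root. We study whether these actions, taken over all ranks, are dense among all Anosov actions. For uniform convergence of periods they are nowhere dense, because of a homological obstruction. For pointwise convergence they are dense when $g\geq3$. In fact, finitely many simple root lengths of finitely many closed curves can be given arbitrary positive values.
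\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, and let $\Gamma=\pi_1(S)$. For each $d\geq2$, Hitchin \cite{Hi} found a component $\Hit_d$ of the space of representations of $\Gamma$ in $PSL(d,\R)$ that generalizes Teichm\"uller space. Labourie \cite{La1} proved that every $\rho\in\Hit_d$ preserves a $C^1$ curve in projective space, and that for $\gamma\neq1$ the eigenvalues of $\rho(\gamma)$ have distinct moduli $\lambda_1>\dots>\lambda_d$. The numbers
\[\ell^s_\rho(\gamma):=\log\frac{\lambda_s}{\lambda_{s+1}},\qquad s=1,\dots,d-1,\]
are the \emph{simple root lengths} of $\gamma$. The action of $\Gamma$ on the invariant curve is an Anosov action on the circle, which we call a \emph{Hitchin action}. The derivative of $\gamma$ at its attracting fixed point is $e^{-\ell^1_\rho(\gamma)}$.

Following work of Cawley \cite{Ca} on the torus, Tholozan \cite{Th} studied the space of all Anosov actions of $\Gamma$ on the circle as a ``highest Teichm\"uller space''. Taking periods identifies this space with the set $\Ac$ of length functions of H\"older reparameterizations of the geodesic flow of $S$ that have entropy one. It contains the set
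\[\Hc:=\{\ell^1_\rho:\rho\in\Hit_d\text{ for some }d\geq2\},\]
and one would like to regard it as the limit of the Hitchin components as $d$ grows. This leads to the question of whether $\Hc$ is dense in $\Ac$. It is the counterpart for circle actions of Labourie's question \cite{La2} about the closure of the Hitchin components in a space of cross ratios.

There are two standard ways for length functions to converge: pointwise, or uniformly, that is, in the metric
\[\dist(\ell,\ell'):=\sup_{\gamma\neq1}\Big|\log\frac{\ell(\gamma)}{\ell'(\gamma)}\Big|.\]
Our main theorem shows that they lead to opposite answers.

\begin{thm*}
Let $S$ be a closed oriented surface of genus $g\geq2$.
\begin{enumerate}[(1)]
\item Suppose that $g\geq3$. Let $\gamma_1,\dots,\gamma_m\in\Gamma$ be primitive and pairwise non-conjugate, and let $a_{j,s}$, for $1\leq j\leq m$ and $1\leq s\leq k$, be arbitrary positive numbers. For all sufficiently large $d$, there is $\rho\in\Hit_d$ such that $\ell^s_\rho(\gamma_j)=a_{j,s}$ for all $j$ and $s$.
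\item The set $\Hc$ is nowhere dense in $(\Ac,\dist)$, and $\Ac$ contains points that are arbitrarily far from $\Hc$.
\end{enumerate}
\end{thm*}

Here, an element is \emph{primitive} if it is not a proper power. A curve and its inverse may both occur among the $\gamma_j$. The space $\Ac$ is defined in Section \ref{lengths}, and a version of the theorem that exhibits the obstruction in (2) is stated as Theorem \ref{main}.

We list some consequences. The first is a strong form of pointwise density, in which each period eventually takes the correct value.

\begin{cor*}
Suppose that $g\geq3$. For every $\ell\in\Ac$, there are $\rho_d\in\Hit_d$ such that, for each $\gamma\neq1$, we have $\ell^1_{\rho_d}(\gamma)=\ell(\gamma)$ for all large $d$.
\end{cor*}

The second concerns inequalities between lengths. Lee and Zhang \cite{LZ} proved a collar lemma for the Hilbert length $\log(\lambda_1/\lambda_d)$. Beyrer and Pozzetti \cite{BP} proved one that compares a root length with a weight length, and observed that there is no collar lemma comparing two root lengths. By (1), this failure is as complete as it can be.

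\begin{cor*}
Suppose that $g\geq3$, and fix $k$. Apart from positivity, there is no constraint on the first $k$ simple root lengths of finitely many distinct primitive oriented closed curves that holds for Hitchin representations of all ranks.
\end{cor*}

Finally, the actions that are not uniform limits include some very simple ones.

\begin{cor*}
Let $\ell_0$ be the length function of a hyperbolic metric, and let $u\in H^1(S,\R)$ be small and nonzero. Then $\ell_0+u$, rescaled to have entropy one, is not a uniform limit of Hitchin actions.
\end{cor*}

Two questions are left open. We do not decide whether the obstruction in (2) is the only obstruction to uniform approximation. Also, our proof of (1) does not apply in genus two (see Remark \ref{genustwo}).

We now outline the proofs. For (1), we start from the $n$-th symmetric power of a Fuchsian representation and bend it along one simple closed geodesic $\beta$. The bending has one parameter for each of the $n+1$ eigenvectors of the holonomy of $\beta$. When $n$ is large, a geodesic that crosses $\beta$ at angle $\theta$ is sensitive only to the parameters whose index is close to $n\sin^2(\theta/2)$. Crossings with different angles can therefore be controlled separately. We choose $\beta$ so that each $\gamma_j$ has a crossing whose angle occurs nowhere else, and we use $k+1$ parameters at that crossing to create the $k+1$ largest eigenvalues of $\rho(\gamma_j)$.

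For (2), we use the theorem of Bridgeman, Canary, Labourie and Sambarino \cite{BCLS} that the measure of maximal entropy of $\ell^1_\rho$ is given by a cross ratio. The cross ratio shows that this measure crosses every closed curve equally in the two directions. So the entropy of $\ell^1_\rho$ is carried by a null-homologous measure. This property passes to uniform limits, and it fails for most elements of $\Ac$.

Section \ref{prelim} collects the background that we need. Section \ref{proofs} contains the proofs of the main theorem and its corollaries, except for one computation that is carried out in Appendix \ref{appendix}.

\section{Preliminaries}\label{prelim}

\subsection{Hitchin representations}\label{hitchin}

Let $u_0,u_1$ be the standard basis of $\R^2$, and let $V_n\subset(\R^2)^{\otimes n}$ be the space of symmetric tensors, with the induced inner product. It has the orthonormal basis
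\[e_i:=\binom ni^{-1/2}\sum_{\substack{x\in\{0,1\}^n\\x_1+\dots+x_n=i}}u_{x_1}\otimes\dots\otimes u_{x_n},\qquad i=0,\dots,n.\]
Let $\sigma_n$ be the representation of $SL(2,\R)$ on $V_n$. A hyperbolic metric on $S$ has a holonomy representation that lifts to some $\rho_0:\Gamma\to SL(2,\R)$. The \emph{Hitchin component} $\Hit_{n+1}$ consists of the representations into $PSL(n+1,\R)$ that can be deformed continuously to the projectivization of $\sigma_n\circ\rho_0$.

By Labourie \cite{La1}, every $\rho\in\Hit_d$ admits continuous equivariant maps $\xi$ and $\xi^*$ from the circle $\partial\Gamma$ to the projective spaces of $\R^d$ and of its dual, such that $\langle\xi^*(x),\xi(y)\rangle\neq0$ whenever $x\neq y$. If $\gamma^+$ and $\gamma^-$ are the attracting and repelling fixed points of $\gamma\neq1$, then $\xi^*(\gamma^+)$ and $\xi^*(\gamma^-)$ are the left eigenlines of $\rho(\gamma)$ for the eigenvalues of modulus $\lambda_d$ and $\lambda_1$ respectively.

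\subsection{Length functions and entropy}\label{lengths}

Fix a hyperbolic metric on $S$. Let $\Mc$ be the compact set of probability measures on $T^1S$ that are invariant under the geodesic flow, and let $h_\nu$ be the entropy of $\nu\in\Mc$. The \emph{pressure} of a H\"older function $f$ on $T^1S$ is
\[P(f):=\max_{\nu\in\Mc}\Big(h_\nu+\int f\,d\nu\Big).\]
We use the following standard facts \cite{BoRu,PP,Si}.
\begin{itemize}
\item The maximum is attained at a unique measure, the \emph{equilibrium state} of $f$, and this measure has full support.
\item If $f$ and $f'$ have the same equilibrium state, then $f-f'$ has the same average over all closed orbits.
\item The measures carried by single closed orbits are dense in $\Mc$, and $\nu\mapsto h_\nu$ is upper semicontinuous.
\end{itemize}

If $f$ is positive, its \emph{length function} $\ell_f$ assigns to $\gamma\neq1$ the integral of $f$ over the corresponding closed orbit. The \emph{entropy} $h(\ell_f)$ is the exponential growth rate of the number of closed orbits with $\ell_f\leq T$. It satisfies
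\begin{equation}\label{variational}
h(\ell_f)=\max_{\nu\in\Mc}\frac{h_\nu}{\int f\,d\nu},
\end{equation}
and the maximum is attained exactly at the equilibrium state of $-h(\ell_f)f$. (See \cite[Section 2]{Sa}.)

\begin{definition}
Let $\Ac$ be the set of length functions $\ell_f$, where $f$ is positive and H\"older, such that $h(\ell_f)=1$.
\end{definition}

Potrie and Sambarino \cite{PS} proved that $\ell^1_\rho\in\Ac$ for every Hitchin representation $\rho$. Tholozan's identification of $\Ac$ with the space of Anosov actions is needed only to interpret our results.

A $1$-form on $S$ may be regarded as a function on $T^1S$. A measure $\nu\in\Mc$ is \emph{null-homologous} if $\int\eta\,d\nu=0$ for every closed $1$-form $\eta$. These measures form a compact set $\Mc_0$, which contains the Liouville measure. Define
\[h_0(\ell_f):=\max_{\nu\in\Mc_0}\frac{h_\nu}{\int f\,d\nu}.\]
This quantity appears in Sharp's work \cite{Sh} on counting closed orbits in a homology class. Since closed orbits are dense in $\Mc$, it depends only on $\ell_f$. For the same reason, an inequality $\ell_f\leq C\ell_{f'}$ implies that $\int f\,d\nu\leq C\int f'\,d\nu$ for all $\nu\in\Mc$. Hence
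\begin{equation}\label{lipschitz}
|\log h_0(\ell)-\log h_0(\ell')|\leq\dist(\ell,\ell'),
\end{equation}
and the same inequality holds for $h$.

\begin{definition}
We say that $\ell\in\Ac$ is \emph{balanced} if $h_0(\ell)=1$. The set of balanced length functions is denoted by $\Bc$.
\end{definition}

By (\ref{variational}), $\ell_f\in\Ac$ is balanced if and only if the equilibrium state of $-f$ is null-homologous.

\subsection{The Liouville current}\label{liouville}

Every $\nu\in\Mc$ lifts to $T^1\Hyp^2$ as the product of arc length with a $\Gamma$-invariant measure $\omega$ on the space of oriented geodesics, which we identify with the set of ordered pairs of distinct points in $\partial\Gamma$. We call $\omega$ the \emph{current} of $\nu$. The following is the theorem of \cite{BCLS} that the Liouville current of $\rho$ is associated with the measure of maximal entropy of the first simple root flow.

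\begin{thm}[Bridgeman--Canary--Labourie--Sambarino]\label{bcls}
Let $\rho\in\Hit_d$, write $\ell^1_\rho=\ell_f$, and let $\omega$ be the current of the equilibrium state of $-f$. With the appropriate ordering of the two endpoints of a geodesic, there is $c>0$ such that
\[\omega([x,x']\times[y,y'])=c\,\Bigg|\log\bigg|\frac{\langle\xi^*(x),\xi(y)\rangle\,\langle\xi^*(x'),\xi(y')\rangle}{\langle\xi^*(x),\xi(y')\rangle\,\langle\xi^*(x'),\xi(y)\rangle}\bigg|\Bigg|\]
for all disjoint closed intervals $[x,x']$ and $[y,y']$ in $\partial\Gamma$.
\end{thm}

The ordering of the endpoints will not matter in our argument.

\subsection{Bending}\label{bending}

We recall the bending construction of Goldman \cite{Go} and Johnson--Millson \cite{JM}, in a form suited to large $n$. Let $a_t:=\diag(e^{t/2},e^{-t/2})$, which translates the upper half plane by $t$ along the upward oriented imaginary axis $I$. Let $r_\theta$ be the rotation of $\R^2$ by the angle $\theta/2$. It acts on the upper half plane as a rotation of angle $\theta$ about $\sqrt{-1}$, and $\sigma_n(r_\theta)$ is orthogonal. Put
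\[A_t:=e^{-nt/2}\sigma_n(a_t),\qquad\text{so that }A_te_i=e^{-it}e_i.\]
For $t>0$, the operator $A_t$ is symmetric and positive definite, and has norm one.

Let $\beta$ be an oriented simple closed geodesic, and let $D$ be an operator on $V_n$ that is diagonal in the basis $(e_i)$ and has positive entries. To each lift $\widetilde\beta=b\cdot I$ of $\beta$, where $b\in SL(2,\R)$, we attach the operator $\sigma_n(b)D\sigma_n(b)^{-1}$. This does not depend on the choice of $b$, because $D$ commutes with $\sigma_n(\pm a_t)$. Choose a base point $o\in\Hyp^2$ that is not on any lift of $\beta$. Suppose that the segment from $o$ to $\gamma\cdot o$ crosses, in order, lifts with attached operators $D_1,\dots,D_r$. Let $\epsilon_l=1$ if it crosses the $l$-th one from left to right, and let $\epsilon_l=-1$ otherwise. Then
\[\rho_D(\gamma):=D_1^{\epsilon_1}\cdots D_r^{\epsilon_r}\,\sigma_n(\rho_0(\gamma))\]
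defines a representation, whose conjugacy class does not depend on $o$. The path $\rho_{D^t}$, $0\leq t\leq1$, shows that its projectivization lies in $\Hit_{n+1}$.

Now let $\gamma$ be an oriented closed geodesic. A \emph{crossing} of $\gamma$ with an oriented simple geodesic $\beta$ is a point of the circle parameterizing $\gamma$ at which $\gamma$ meets $\beta$ transversely. A crossing $c$ has a sign $\epsilon_c$, defined as above, and an \emph{angle} $\theta_c\in(0,\pi)$, which is the angle between the two oriented tangent vectors.

\begin{lem}\label{product}
Let $c_1,\dots,c_r$ be the crossings of $\gamma$ with $\beta$, in cyclic order starting from any one of them, where $r\geq1$. Let $t_l>0$ be the length of the subsegment of $\gamma$ from $c_l$ to the next crossing. Then $\rho_D(\gamma)$ is conjugate to a scalar multiple of
\[\big(R_1D^{\epsilon_{c_1}}R_1^{-1}A_{t_1}\big)\cdots\big(R_rD^{\epsilon_{c_r}}R_r^{-1}A_{t_r}\big),\]
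where $R_l=\sigma_n(r_{\pm\theta_{c_l}})$, with a sign that depends only on $c_l$.
\end{lem}

\begin{proof}
Conjugate so that $\rho_0(\gamma)=\pm a_\tau$, where $\tau=t_1+\dots+t_r$, and take $o$ on $I$ just before a lift of $c_1$. The $l$-th lift of $\beta$ that is crossed has the form $a_{s_l}r_{\pm\theta_{c_l}}\cdot I$, where $s_{l+1}-s_l=t_l$ for $l<r$ and $s_1+\tau-s_r=t_r$. Thus $D_l=\sigma_n(a_{s_l})R_lDR_l^{-1}\sigma_n(a_{-s_l})$. Multiply these and conjugate by $\sigma_n(a_{-s_1})$.
\end{proof}

\section{Main result and proofs}\label{proofs}

\subsection{Statement of the main theorem and its consequences}

\begin{thm}\label{main}
Let $S$ be a closed oriented surface of genus $g\geq2$.
\begin{enumerate}[(1)]
\item Suppose that $g\geq3$. Let $\gamma_1,\dots,\gamma_m\in\Gamma$ be primitive and pairwise non-conjugate, and let $a_{j,s}>0$ for $1\leq j\leq m$ and $1\leq s\leq k$. For all sufficiently large $d$, there is $\rho\in\Hit_d$ with $\ell^s_\rho(\gamma_j)=a_{j,s}$ for all $j$ and $s$.
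\item Every element of $\Hc$ is balanced, so that
\[\dist(\ell,\Hc)\geq-\log h_0(\ell)\qquad\text{for all }\ell\in\Ac.\]
Moreover, $\Bc$ is closed and nowhere dense in $(\Ac,\dist)$, and $\inf_{\Ac}h_0=0$.
\end{enumerate}
\end{thm}

This implies the theorem in the introduction, and the second corollary there is a restatement of (1). We now derive the other two.

\begin{cor}
Suppose that $g\geq3$. For every $\ell\in\Ac$, there are $\rho_d\in\Hit_d$ such that, for each $\gamma\neq1$, we have $\ell^1_{\rho_d}(\gamma)=\ell(\gamma)$ for all large $d$.
\end{cor}

\begin{proof}
Enumerate the primitive conjugacy classes of $\Gamma$ as $\gamma_1,\gamma_2,\dots$. By (1) of Theorem \ref{main}, there are integers $d_1<d_2<\cdots$ such that the values $\ell(\gamma_1),\dots,\ell(\gamma_m)$ are realized in $\Hit_d$ for every $d\geq d_m$. For $d_m\leq d<d_{m+1}$, let $\rho_d$ realize these $m$ values. Both $\ell$ and $\ell^1_{\rho_d}$ are multiplied by $l$ when $\gamma$ is replaced by $\gamma^l$ with $l\geq1$, so the claim holds for all $\gamma\neq1$.
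\end{proof}

For the last corollary we need a lemma, which will also be used in the proof of (2).

\begin{lem}\label{unbalance}
Let $\ell_f\in\Bc$, and let $\eta$ be a closed $1$-form that is not exact, such that $f+\eta>0$. Put $\kappa:=h(\ell_{f+\eta})$. Then $\kappa>1$, and the element $\kappa\ell_{f+\eta}$ of $\Ac$ satisfies $h_0(\kappa\ell_{f+\eta})=1/\kappa$.
\end{lem}

\begin{proof}
The functions $f$ and $f+\eta$ have the same integral against every $\nu\in\Mc_0$. So $h_0(\ell_{f+\eta})=1$, which gives $\kappa\geq1$ and the formula for $h_0$. Suppose that $\kappa=1$. Then the equilibrium state of $-f$, being null-homologous, attains the maximum in (\ref{variational}) for $f+\eta$. So it is also the equilibrium state of $-f-\eta$, and $\eta$ has the same average over all closed orbits. This is impossible, because $\eta$ has periods of both signs.
\end{proof}

\begin{cor}
Let $\ell_0$ be the length function of a hyperbolic metric, and let $u\in H^1(S,\R)$ be small and nonzero. Then $\ell_0+u$, rescaled to have entropy one, is at positive distance from $\Hc$.
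\end{cor}

\begin{proof}
We have $\ell_0\in\Hc\subset\Bc$. Apply Lemma \ref{unbalance} to a small closed $1$-form that represents $u$, and use (2) of Theorem \ref{main}.
\end{proof}

The remaining subsections contain the proof of Theorem \ref{main}.

\subsection{Isolating the angles}\label{angles}

In this subsection and the next, $g\geq3$, and $\gamma_1,\dots,\gamma_m$ are as in (1) of Theorem \ref{main}. Once a hyperbolic metric is chosen, we regard them as distinct oriented closed geodesics. A \emph{crossing} will mean a crossing of any one of them.

\begin{prop}\label{isolate}
There are a hyperbolic metric on $S$ and an oriented simple closed geodesic $\beta$ with the following property. Each $\gamma_j$ has a crossing $c_j$ with $\beta$ whose angle is different from the angle of every other crossing with $\beta$.
\end{prop}

The idea is that a geodesic that spirals onto a closed geodesic $\alpha$ records, in its angles, the position of each crossing along $\alpha$. We first find isolated angles on a spiralling geodesic, and then approximate that geodesic by a closed one.

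\begin{proof}
\emph{Step 1: the lamination.} Choose a non-separating simple closed curve $\alpha_1$ that has positive intersection number with every $\gamma_j$. The image of any non-separating curve under a high power of a pseudo-Anosov map will do, since these images converge projectively to a filling lamination and the intersection number is continuous \cite{Bo}. Because $g\geq3$, there is a simple closed curve $\alpha_2$, disjoint from $\alpha_1$, such that $\alpha_1\cup\alpha_2$ cuts $S$ into two surfaces $S_1$ and $S_2$ of positive genus. Choose a hyperbolic metric for which the lengths $L_1$ and $L_2$ of $\alpha_1$ and $\alpha_2$ have irrational ratio.

Fix a simple arc $a$ in $S_1$ from $\alpha_2$ to $\alpha_1$. Let $a'$ be a simple arc in $S_2$ from $\alpha_1$ to $\alpha_2$, to be chosen in Step 2. After sliding endpoints, $a\cup a'$ is an oriented simple closed curve. Let $\beta_N$ be the geodesic representative of its image under $N$ right Dehn twists about each of $\alpha_1$ and $\alpha_2$. Orient $\alpha_1$ and $\alpha_2$ in the directions in which $\beta_N$ winds around them for large $N$. These orientations do not depend on $a'$.

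A lift of $a$ runs from a lift $\widetilde\alpha_2$ to a lift $\widetilde\alpha_1$. Let $\widetilde b$ be the geodesic from the initial endpoint of $\widetilde\alpha_2$ to the terminal endpoint of $\widetilde\alpha_1$. Its projection $b$ is the simple geodesic in $S_1$ obtained by spinning $a$. In the same way, $a'$ gives a simple geodesic $b'$ in $S_2$ that spirals away from $\alpha_1$ and onto $\alpha_2$. Let
\[\Lambda:=\alpha_1\cup\alpha_2\cup b\cup b'.\]
No $\gamma_j$ is a leaf of $\Lambda$, because each $\gamma_j$ crosses $\alpha_1$. We claim that the following hold.
\begin{enumerate}[(i)]
\item Every limit, as $N\to\infty$, of oriented unit tangent vectors to $\beta_N$ is an oriented unit tangent vector to $\Lambda$.
\item Every point of $b$ has a neighborhood that $\beta_N$ traverses exactly once for large $N$, along arcs that converge to an arc of $b$.
\end{enumerate}

Indeed, $\beta_N$ consists of one geodesic arc in $S_1$ and one in $S_2$. Lift the first to a segment from $\widetilde\alpha_2$ to $\widetilde\alpha_1$, and extend it to a complete geodesic. The next lift of $\alpha_2$ that this geodesic meets after $\widetilde\alpha_1$ is the image of a fixed lift under the $N$-th power of the deck translation along $\widetilde\alpha_1$. So its forward endpoint converges to the terminal endpoint of $\widetilde\alpha_1$. Similarly, its backward endpoint converges to the initial endpoint of $\widetilde\alpha_2$. Hence the segment converges to $\widetilde b$, and its endpoints leave every compact set. The distance to a geodesic is a convex function along the segment. So, given $\varepsilon>0$, there is a compact set outside of which, for all large $N$, the oriented tangent vectors of the segment are within $\varepsilon$ of those of $\widetilde\alpha_1\cup\widetilde\alpha_2$. The same argument applies to the arc in $S_2$. This proves (i) and (ii).

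\emph{Step 2: the angles with $\Lambda$.} Write $p(c):=\cos\theta_c$. In the upper half plane, if the geodesic from $x_-$ to $x_+$ crosses the geodesic from $y$ to $\infty$, then the cosine of the angle between them is
\begin{equation}\label{cosine}
\frac{x_++x_--2y}{x_+-x_-}.
\end{equation}
Normalize so that $\widetilde\alpha_1=I$. Then $b$ has a lift from some $y\neq0$ to $\infty$, and $b'$ has a lift from $0$ to some finite $y'\neq0$. The crossings $c$ with $\alpha_1$ are in bijection with the lifts $(x_-,x_+)$ of the $\gamma_j$ that cross $I$, taken up to multiplication by powers of $e^{L_1}$. This uses that the $\gamma_j$ are primitive and pairwise non-conjugate. By (\ref{cosine}), $p(c)=(x_++x_-)/(x_+-x_-)$.

For large $l$, the translate $e^{lL_1}(x_-,x_+)$ crosses our lift of $b$. By (\ref{cosine}), this gives a sequence of crossings with $b$, with cosines
\begin{equation}\label{forward}
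p(c)+\kappa(c)e^{-lL_1},\qquad\kappa(c):=\frac{-2y}{x_+-x_-}.
\end{equation}
Likewise, the translates $e^{-lL_1}(x_-,x_+)$ give a sequence of crossings with $b'$. Applying the isometry $z\mapsto-1/z$ and using (\ref{cosine}) again, we find that their cosines are
\begin{equation}\label{backward}
p(c)+\kappa'(c)e^{-lL_1},\qquad\kappa'(c):=\frac{-2x_+x_-}{y'(x_+-x_-)}.
\end{equation}
The numbers $\kappa(c)$ and $\kappa'(c)$ are well defined in the group $G:=\R^*/e^{L_1\Z}$. In the same way, each crossing $c$ with $\alpha_2$ gives two sequences of crossings with $b\cup b'$, whose cosines have the form $p(c)+\kappa e^{-lL_2}$ with $\kappa\neq0$. A crossing that lies far out along an end of $b$ or $b'$ is close to a crossing with $\alpha_1$ or $\alpha_2$. So these finitely many sequences contain all but finitely many of the crossings with $\Lambda$.

The class of $y'$ in $G$ determines the homotopy class of $a'$, since distinct lifts of $\alpha_2$ have distinct endpoints. As $S_2$ has positive genus, there are infinitely many choices for that homotopy class. We can therefore choose $a'$ so that
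\begin{equation}\label{avoid}
\kappa(c)\neq\kappa'(c')\text{ in }G\quad\text{for all crossings }c,c'\text{ with }\alpha_1.
\end{equation}

Fix $j$, and fix a crossing $c$ of $\gamma_j$ with $\alpha_1$. We compare its sequence (\ref{forward}) with each of the other sequences.
\begin{itemize}
\item A sequence with a different limit shares only finitely many terms with it.
\item Consider the sequence (\ref{forward}) of a crossing $c'\neq c$ with $p(c')=p(c)$. The pair $(p(c),\kappa(c))\in\R\times G$ determines $(x_-,x_+)$ up to powers of $e^{L_1}$, and hence determines $c$. So $\kappa(c')\neq\kappa(c)$ in $G$, and the two sequences share no term.
\item A sequence (\ref{backward}) with the same limit shares no term with it, by (\ref{avoid}).
\item A sequence that comes from $\alpha_2$ and has the same limit shares at most one term with it, because $L_1/L_2$ is irrational.
\end{itemize}
The cosines of the crossings with $\Lambda$ have only finitely many accumulation points. Taking $l$ large, we obtain a crossing $z_j$ of $\gamma_j$ with $b$, and a closed interval $J_j$ with $p(z_j)$ in its interior, such that $z_j$ is the only crossing with $\Lambda$ whose cosine lies in $J_j$.

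\emph{Step 3: closing up.} By (ii), for large $N$ there is exactly one crossing $c_j$ with $\beta_N$ near $z_j$, and its cosine lies in $J_j$. By (i), any sequence of crossings with $\beta_N$ whose cosines lie in $J_j$ subconverges to a crossing with $\Lambda$ whose cosine lies in $J_j$, that is, to $z_j$. So for large $N$, the crossing $c_j$ is the only crossing with $\beta_N$ whose cosine lies in $J_j$. Take $\beta=\beta_N$, with $N$ large enough for all $j$.
\end{proof}

\begin{remark}\label{genustwo}
In genus two, the hyperelliptic involution preserves every simple closed geodesic. It therefore pairs crossings with equal angles, and Proposition \ref{isolate} fails in general.
\end{remark}

\subsection{Prescribing eigenvalues and proof of (1) of Theorem \ref{main}}\label{prescribe}

The next proposition makes precise the statement that a crossing of angle $\theta$ is sensitive only to the indices near $n\sin^2(\theta/2)$. It is proved in Appendix \ref{appendix}.

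\begin{prop}\label{technical}
Let $t>0$ and $0<\theta<\pi$. Put $q:=\sin^2(\theta/2)$ and $R:=\sigma_n(r_{\pm\theta})$.
\begin{enumerate}[(1)]
\item If $i_n/n\to q'\neq q$, then $\|A_tRe_{i_n}\|$ tends to $0$ exponentially fast in $n$.
\item For $x\in\R$, put $i_n(x):=\lfloor nq+x\sqrt{nq(1-q)}\rfloor$. Then the limit
\[K(x,y):=\lim_{n\to\infty}\sqrt{nq(1-q)}\,\big|\langle A_tRe_{i_n(x)},Re_{i_n(y)}\rangle\big|\]
exists and is positive, and
\[\frac{K(x,y)}{\sqrt{K(x,x)K(y,y)}}=\exp\Big(-\frac{(x-y)^2}{4\sinh t}\Big).\]
\end{enumerate}
\end{prop}

Fix the metric, the geodesic $\beta$ and the crossings $c_j$ given by Proposition \ref{isolate}. Let $\tau_j$ be the length of $\gamma_j$, let $q_j:=\sin^2(\theta_{c_j}/2)$, and let $R_{(j)}$ be the orthogonal operator that Lemma \ref{product} attaches to $c_j$. The numbers $q_1,\dots,q_m$ are distinct.

We first describe the target eigenvalues. For $1\leq j\leq m$ and $0\leq s\leq k$, put
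\[u^*_{j,s}:=a_{j,s+1}+\dots+a_{j,k},\]
so that $u^*_{j,k}=0$. Choose $0<\delta<\frac13\min a_{j,s}$, and let $Q$ be the cube of all $u=(u_{j,s})$ with $|u_{j,s}-u^*_{j,s}|\leq\delta$. Let $M$ be an upper bound for the numbers $e^{u_{j,s}}$ on $Q$. Choose $\varepsilon>0$ so small that the following hold for all $u\in Q$ and all $j$.
\begin{enumerate}[(a)]
\item The closed discs of radius $3\varepsilon$ centered at $e^{u_{j,0}}>\dots>e^{u_{j,k}}>0$ and at $0$ are pairwise disjoint.
\item If $|z-e^{u_{j,s}}|\leq3\varepsilon$, then $\big|\log|z|-u_{j,s}\big|\leq\delta$.
\end{enumerate}

Next, we define the bending. Let $X>0$ be a constant, and put
\[i_{j,s}:=\Big\lfloor nq_j+sX\sqrt{nq_j(1-q_j)}\Big\rfloor,\qquad f_{j,s}:=R_{(j)}e_{i_{j,s}},\qquad v_{j,s}:=A_{\tau_j/2}f_{j,s}.\]
For large $n$, the $i_{j,s}$ are distinct elements of $\{0,\dots,n\}$. Let $G_j$ be the Gram matrix of the unit vectors $\hat v_{j,s}:=v_{j,s}/\|v_{j,s}\|$, $0\leq s\leq k$. By (2) of Proposition \ref{technical} with $t=\tau_j$, we can fix $X$ so large that
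\begin{equation}\label{gram}
\|G_j-\mathrm{Id}\|\leq\varepsilon/M
\end{equation}
for all $j$ and all large $n$. The same proposition shows that $\|v_{j,s}\|^{-2}=O(\sqrt n)$. For $u\in Q$, put
\[w_{j,s}:=\frac{e^{u_{j,s}}}{\varepsilon\|v_{j,s}\|^2}.\]
Let $D=D(u)$ be the diagonal operator that multiplies $e_{i_{j,s}}$ by $(1+w_{j,s})^{\epsilon_{c_j}}$ and fixes all the other $e_i$. Then
\begin{equation}\label{normD}
\|D^{\pm1}\|=O(\sqrt n),
\end{equation}
uniformly on $Q$.

Let $W_j(u)$ be the product in Lemma \ref{product} for $\gamma_j$, starting at the crossing $c_j$. It depends continuously on $u$. We write $ff^T$ for the operator $x\mapsto\langle x,f\rangle f$, and we put
\[C_j:=\mathrm{Id}+\sum_{s=0}^kw_{j,s}f_{j,s}f_{j,s}^T.\]

\begin{lem}\label{localize}
As $n\to\infty$, the norm of $W_j(u)-C_jA_{\tau_j}$ tends to $0$ exponentially fast, uniformly on $Q$.
\end{lem}

\begin{proof}
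Consider the factor $RD^{\epsilon_c}R^{-1}A_t$ of $W_j(u)$ that belongs to a crossing $c$. It equals
\[A_t+\sum_{j',s}\mu_{j',s}\,(Re_{i_{j',s}})(Re_{i_{j',s}})^TA_t,\]
where $\mu_{j',s}=O(\sqrt n)$ by (\ref{normD}). The term indexed by $(j',s)$ has norm $|\mu_{j',s}|\,\|A_tRe_{i_{j',s}}\|$. By (1) of Proposition \ref{technical}, this is exponentially small unless $q_{j'}=\sin^2(\theta_c/2)$. By Proposition \ref{isolate}, that equality holds only if $j'=j$ and $c=c_j$, and in that case $\mu_{j,s}=w_{j,s}$.

So, up to exponentially small errors, the first factor is $C_jA_{t_1}$ and each later factor is $A_{t_l}$. The number of factors does not depend on $n$, each has norm $O(\sqrt n)$, and $\sum t_l=\tau_j$. The lemma follows.
\end{proof}

\begin{lem}\label{eigenvalues}
For all large $n$, all $u\in Q$ and all $j$, the operator $\varepsilon W_j(u)$ has exactly one eigenvalue in each of the discs $|z-e^{u_{j,s}}|\leq3\varepsilon$. Its other eigenvalues have modulus at most $3\varepsilon$.
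\end{lem}

\begin{proof}
The symmetric operator $H:=\varepsilon C_j^{1/2}A_{\tau_j}C_j^{1/2}$ has the same eigenvalues as
\[\varepsilon A_{\tau_j/2}C_jA_{\tau_j/2}=\varepsilon A_{\tau_j}+\sum_{s=0}^ke^{u_{j,s}}\hat v_{j,s}\hat v_{j,s}^T.\]
The eigenvalues of the last sum are zeros together with the eigenvalues of $\Delta^{1/2}G_j\Delta^{1/2}$, where $\Delta:=\diag(e^{u_{j,0}},\dots,e^{u_{j,k}})$. By (\ref{gram}), this matrix is within $\varepsilon$ of $\Delta$. Also $\|\varepsilon A_{\tau_j}\|=\varepsilon$. By Weyl's inequality, the eigenvalues of $H$, listed in decreasing order, are within $2\varepsilon$ of $e^{u_{j,0}},\dots,e^{u_{j,k}},0,\dots,0$.

We have $\|C_j^{-1/2}\|\leq1$ and $\|C_j^{1/2}\|=O(n^{1/4})$. So Lemma \ref{localize} gives
\[C_j^{-1/2}\,\varepsilon W_j(u)\,C_j^{1/2}=H+E,\]
where $\|E\|\leq\varepsilon$ for all large $n$, uniformly on $Q$. Since $H$ is symmetric, the spectrum of $H+tE$ lies within $\varepsilon$ of that of $H$ for $0\leq t\leq1$. It therefore stays in the disjoint discs of (a), and the number of eigenvalues in each disc does not depend on $t$.
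\end{proof}

\begin{proof}[Proof of (1) of Theorem \ref{main}]
Let $n$ be large enough for Lemma \ref{eigenvalues} to apply. Let $\Psi_{j,s}(u)$ be the logarithm of the $(s+1)$-st largest modulus of an eigenvalue of $\varepsilon W_j(u)$. The map $\Psi=(\Psi_{j,s})$ is continuous on $Q$. By Lemma \ref{eigenvalues}, (a) and (b), we have $|\Psi_{j,s}(u)-u_{j,s}|\leq\delta$.

Hence $u\mapsto u^*+u-\Psi(u)$ maps $Q$ into itself. By Brouwer's theorem it has a fixed point $u$, and then $\Psi(u)=u^*$. Let $\rho\in\Hit_{n+1}$ be the projectivization of $\rho_{D(u)}$. By Lemma \ref{product},
\[\ell^s_\rho(\gamma_j)=u^*_{j,s-1}-u^*_{j,s}=a_{j,s}\]
for $1\leq j\leq m$ and $1\leq s\leq k$.
\end{proof}

\subsection{The homological obstruction and proof of (2) of Theorem \ref{main}}\label{obstruction}

We return to an arbitrary genus $g\geq2$. The next proposition is the analog, for Hitchin representations, of the classical fact that the volume of a Reeb flow is null-homologous. Its proof is the computation by which Labourie \cite{La2} identifies the periods of the cross ratio, applied to the two sides of a curve separately. In general $\ell^1_\rho(\gamma)\neq\ell^1_\rho(\gamma^{-1})$, so the proposition does not follow from symmetry under reversing the flow.

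\begin{prop}\label{balanced}
For every $d\geq2$ and every $\rho\in\Hit_d$, the length function $\ell^1_\rho$ is balanced.
\end{prop}

\begin{proof}
Write $\ell^1_\rho=\ell_f$. Let $\nu$ be the equilibrium state of $-f$, and let $\omega$ be its current. Let $\gamma\in\Gamma$ represent a simple closed geodesic, and let $J$ and $J'$ be the two components of $\partial\Gamma\setminus\{\gamma^+,\gamma^-\}$. By Theorem \ref{bcls} and the continuity of $\xi$ and $\xi^*$, the geodesics that have a given endpoint form an $\omega$-null set.

Choose $y\in J'$ and a nonzero vector $v\in\xi(y)$. Then $J\times[y,\gamma\cdot y)$ is a fundamental domain for the action of $\langle\gamma\rangle$ on $J\times J'$. By Theorem \ref{bcls} and Section \ref{hitchin}, its measure is
\[c\,\Bigg|\log\bigg|\frac{\langle\xi^*(\gamma^+),v\rangle\,\langle\xi^*(\gamma^-),\rho(\gamma)v\rangle}{\langle\xi^*(\gamma^+),\rho(\gamma)v\rangle\,\langle\xi^*(\gamma^-),v\rangle}\bigg|\Bigg|=c\log\frac{\lambda_1}{\lambda_d}.\]
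The same computation applies with $J$ and $J'$ exchanged. Hence
\begin{equation}\label{flux}
\omega\big((J\times J')/\langle\gamma\rangle\big)=\omega\big((J'\times J)/\langle\gamma\rangle\big).
\end{equation}

Let $\eta$ be a closed $1$-form that is supported in a collar of the geodesic, and that equals $d\psi$ there, where $\psi$ increases from $0$ to $1$ across the collar. The collar lifts isometrically to $\Hyp^2/\langle\gamma\rangle$. The integral of the lifted form along $\omega$-almost every geodesic in this cover is $1$, $-1$ or $0$, according to whether the geodesic crosses the core curve in one direction, in the other direction, or not at all. By Fubini's theorem, $\int\eta\,d\nu$ is the difference of the two sides of (\ref{flux}), up to sign. So it vanishes.

These forms span $H^1(S,\R)$, and exact forms have integral zero against every invariant measure. Thus $\nu$ is null-homologous.
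\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{main}]
Proposition \ref{balanced} says that $\Hc\subset\Bc$. By (\ref{lipschitz}), the set $\Bc$ is closed, and $\dist(\ell,\Hc)\geq-\log h_0(\ell)$ for all $\ell\in\Ac$.

Next, let $\ell_f\in\Bc$, and let $\eta$ be a closed $1$-form that is not exact. As $t\to0$, we have $\dist(\ell_{f+t\eta},\ell_f)\to0$, and hence $h(\ell_{f+t\eta})\to1$. So the elements $h(\ell_{f+t\eta})\,\ell_{f+t\eta}$ of $\Ac$ converge to $\ell_f$. By Lemma \ref{unbalance}, they are not balanced for small $t\neq0$. Thus $\Bc$ has empty interior.

It remains to show that $\inf_{\Ac}h_0=0$. Let $O\subset T^1S$ be a closed orbit whose projection is nonzero in $H_1(S,\R)$, and let $\varphi$ be the distance to $O$, which is a Lipschitz function on $T^1S$. The only $\nu\in\Mc$ with $\int\varphi\,d\nu=0$ is the measure carried by $O$, and it is not null-homologous. By compactness, there is $c_0>0$ such that $\int\varphi\,d\nu\geq c_0$ for all $\nu\in\Mc_0$. Since $h_\nu\leq1$ for all $\nu\in\Mc$, it follows that
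\[h_0(\ell_{\varphi+\varepsilon})\leq1/c_0\qquad\text{for all }\varepsilon>0.\]

Now let $T>0$. For the measure carried by $O$ we have $h_\nu-T\int\varphi\,d\nu=0$. This measure does not have full support, so it is not the equilibrium state of $-T\varphi$, and therefore $P(-T\varphi)>0$. For small $\varepsilon>0$ we then have $P(-T(\varphi+\varepsilon))>0$, so that $h(\ell_{\varphi+\varepsilon})>T$ by (\ref{variational}). The element $\ell:=h(\ell_{\varphi+\varepsilon})\,\ell_{\varphi+\varepsilon}$ of $\Ac$ thus satisfies $h_0(\ell)<1/(c_0T)$. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\appendix

\section{Proof of Proposition \ref{technical}}\label{appendix}

The second part of the proposition is a form of the classical convergence of Krawtchouk kernels to Mehler's kernel. We include proofs of both parts.

For $t>0$, put $B_t: =e^{-t/2}r_{\pm\theta}^{-1}a_tr_{\pm\theta}$, so that $R^{-1}A_tR$ is the restriction of $B_t^{\otimes n}$ to $V_n$. Replacing $u_1$ by $-u_1$ changes each $e_i$ only by a sign. So we may assume that
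\[B_t=vv^T+e^{-t}ww^T,\qquad v=(v_0,v_1)=(\sqrt{1-q},\sqrt q),\qquad w=(-\sqrt q,\sqrt{1-q}).\]

\begin{proof}[Proof of (1)]
For $\mu\in\R$, let $\Delta_\mu:=\diag(e^{-\mu q'/2},e^{\mu(1-q')/2})$. Then $\Delta_\mu^{\otimes n}e_i=e^{\mu(i-nq')/2}e_i$, so
\[e^{\mu(i-nq')}\|A_tRe_i\|^2=\big\langle(\Delta_\mu B_{2t}\Delta_\mu)^{\otimes n}e_i,e_i\big\rangle\leq\|\Delta_\mu B_{2t}\Delta_\mu\|^n.\]
At $\mu=0$, the largest eigenvalue of the symmetric matrix $\Delta_\mu B_{2t}\Delta_\mu$ is $1$. It is simple, with unit eigenvector $v$, so its derivative in $\mu$ is
\[-q'v_0^2+(1-q')v_1^2=q-q'\neq0.\]
We can therefore fix $\mu$ such that $\|\Delta_\mu B_{2t}\Delta_\mu\|<1$. Since $i_n-nq'=o(n)$, the claim follows.
\end{proof}

\begin{proof}[Proof of (2)]
Put $r:=e^{-t}$. For $x,y\in\{0,1\}$, let $\pi_{xy}:=v_x(B_t)_{xy}v_y$. Explicitly,
\[\pi_{00}=(1-q)^2+rq(1-q),\qquad\pi_{01}=\pi_{10}=(1-r)q(1-q),\qquad\pi_{11}=q^2+rq(1-q).\]
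These positive numbers define a probability distribution on $\{0,1\}^2$. Both of its marginals have mean $q$ and variance $q(1-q)$, and their correlation is $r$. Let $(X_n,Y_n)$ be a sum of $n$ independent samples from this distribution. Expanding $e_i$ and $e_j$ in tensors gives
\[\langle B_t^{\otimes n}e_i,e_j\rangle=\frac{\Prob(X_n=i,\,Y_n=j)}{\sqrt{\Prob(X_n=i)\,\Prob(Y_n=j)}}.\]

The distribution $\pi$ charges all four points of $\{0,1\}^2$, so the local central limit theorem on $\Z^2$ applies to it. (See \cite[Chapter 5]{BR}.) With $i=i_n(x)$ and $j=i_n(y)$, it gives
\[nq(1-q)\,\Prob(X_n=i,\,Y_n=j)\longrightarrow\frac1{2\pi\sqrt{1-r^2}}\exp\Big(-\frac{x^2-2rxy+y^2}{2(1-r^2)}\Big).\]
The one-dimensional theorem gives $\sqrt{nq(1-q)}\,\Prob(X_n=i)\to(2\pi)^{-1/2}e^{-x^2/2}$, and likewise for $Y_n$. Hence
\[K(x,y)=\frac1{\sqrt{2\pi(1-r^2)}}\exp\Big(\frac{x^2+y^2}4-\frac{x^2-2rxy+y^2}{2(1-r^2)}\Big).\]
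It follows that
\[\frac{K(x,y)}{\sqrt{K(x,x)K(y,y)}}=\exp\Big(-\frac{r(x-y)^2}{2(1-r^2)}\Big)=\exp\Big(-\frac{(x-y)^2}{4\sinh t}\Big).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J. Beyrer and B. Pozzetti, \emph{A collar lemma for partially hyperconvex surface group representations}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal approximation and asymptotic expansions}, Wiley, 1976.

\bibitem{Bo} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986).

\bibitem{BoRu} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975).

\bibitem{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, \emph{Simple root flows for Hitchin representations}, Geom. Dedicata 192 (2018).

\bibitem{Ca} E. Cawley, \emph{The Teichm\"uller space of an Anosov diffeomorphism of $T^2$}, Invent. Math. 112 (1993).

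\bibitem{Go} W. M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem{Hi} N. J. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).

\bibitem{JM} D. Johnson and J. J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem{La1} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem{La2} F. Labourie, \emph{Cross ratios, surface groups, $PSL(n,\R)$ and diffeomorphisms of the circle}, Publ. Math. Inst. Hautes \'Etudes Sci. 106 (2007).

\bibitem{LZ} G.-S. Lee and T. Zhang, \emph{Collar lemma for Hitchin representations}, Geom. Topol. 21 (2017).

\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

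\bibitem{PS} R. Potrie and A. Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. 209 (2017).

\bibitem{Sa} A. Sambarino, \emph{Quantitative properties of convex representations}, Comment. Math. Helv. 89 (2014).

\bibitem{Sh} R. Sharp, \emph{Closed orbits in homology classes for Anosov flows}, Ergodic Theory Dynam. Systems 13 (1993).

\bibitem{Si} K. Sigmund, \emph{On the space of invariant measures for hyperbolic flows}, Amer. J. Math. 94 (1972).

\bibitem{Th} N. Tholozan, \emph{Teichm\"uller geometry in the highest Teichm\"uller space}, notes available from the author's web page.

\end{thebibliography}

\end{document}
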